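# A short self-contained proof of the Colman–Grant inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colman and Grant proved that $\mathrm{TC}(E\times_G X)\le \mathrm{TC}_G(X)\,\mathrm{TC}(B)$ for every numerable principal $G$-bundle $E\to B$ and every $G$-space $X$. We prove this with one formula: run the motion planner of $X$ in a frame that moves along the planned path in $B$. We also construct the moving frame directly, which removes the appeal to the Hurewicz–Dold covering homotopy theorem. The whole proof uses only elementary point-set topology.

## 1. The theorem and earlier work

Let $I=[0,1]$, and give path spaces the compact-open topology. A *planner* on an open set $U\subseteq X\times X$ is a continuous map $s\colon U\to X^I$ such that $s(x,x')$ is a path from $x$ to $x'$. Farber's topological complexity $\mathrm{TC}(X)$ is the least number of planners whose domains cover $X\times X$ [4]. For a $G$-space $X$, the equivariant topological complexity $\mathrm{TC}_G(X)$ is defined in the same way, using equivariant planners on domains invariant under the diagonal action [1]. If there is no finite cover, the value is $\infty$.

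The concluding theorem of [1], which we take as its main result, bounds the ordinary invariant in terms of the equivariant one.

**Theorem** (Colman–Grant [1, Theorem 5.16]). *Let $X$ be a $G$-space and let $p\colon E\to B$ be a numerable principal $G$-bundle. Then*
$$\mathrm{TC}(E\times_G X)\le \mathrm{TC}_G(X)\,\mathrm{TC}(B).$$

In [1], $G$ is compact Hausdorff and $X$ is Hausdorff. Here $G$ is any topological group, and no separation axioms are assumed. Write $Y=E\times_G X$, with projection $\rho\colon Y\to B$.

### Known proofs

The simplest complete proof I know is the original one. It has four stages.

1. Convert planners on $B$ into deformations into the diagonal of $B\times B$, by a lemma of Farber.
2. Lift these deformations through $\rho\times\rho$.
3. Identify the preimage of the diagonal with $E\times_G(X\times X)$.
4. Construct local homotopy sections of the auxiliary map $E\times_G(X^I)\to Y\times Y$, and pass from these to $Y^I$.

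Stage 2 rests on the theorem of Hurewicz and Dold that numerable bundles are fibrations [2, 8]. Its standard proofs (see [9, Chapter 4, §9], [10, Chapter 7, §4], [11, §2.7]) first construct a new cover, of the path space or of the parameter space, indexed by all finite words in the bundle charts. They modify this cover to make it locally finite and numerable, and then patch local lifts together.

Farber and Oprea [6, Theorem 3.4] isolate the fibrewise part of the argument as $\mathrm{TC}[\rho]\le\mathrm{TC}_G(X)$, where $\mathrm{TC}[\rho]$ is the parametrized topological complexity. Grant [7, §3] remarks, leaving the details to the reader, that the original proof can be modified, and perhaps simplified, to give $\mathrm{TC}(Y)\le \mathrm{TC}[\rho]\,\mathrm{TC}(B)$. Dranishnikov's additive bound [3, Theorem 3.1] uses a larger invariant than $\mathrm{TC}_G$ and extra hypotheses on the spaces, so it does not replace the Theorem.

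### What is new

The contribution is the proof, which simplifies the known one in two places.

- **One formula replaces stages 1–4.** Section 3 writes down the planners on $Y$ directly. It needs no deformation into a diagonal, pullback identification, auxiliary associated bundle or homotopy section.
- **The lifting statement gets a short direct proof.** Section 4 cycles repeatedly through the given charts with an explicit step length. It needs no cover indexed by words and no second partition of unity.

Several ideas are borrowed. Indexing the cover by pairs of planners is as in [1]. Formula (2) below is Farber's planner on a product [4, Theorem 11], read in a moving frame. Farber, Kurz and Pillin [5, §3.4] combine lifting functions with fibrewise planners for a related problem, in which the base path is prescribed. Composing chartwise moves in a fixed order is a classical device from the proofs of the covering homotopy theorem cited above. To my knowledge, using the step length (3) and iteration in place of the cover by words is new.

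## 2. Conventions

All spaces are nonempty. We use the fact that a map $A\to Y^I$ is continuous exactly when the corresponding map $A\times I\to Y$ is.

**Frames.** The group acts on $E$ on the right, and $[eg,x]=[e,gx]$ in $Y$. Each $e\in E$ gives a bijection $x\mapsto e\cdot x:=[e,x]$ from $X$ to the fibre of $Y$ over $p(e)$. Write its inverse as $y\mapsto e^{-1}y$. Then
$$(eg)\cdot x=e\cdot(gx),\qquad (eg)^{-1}y=g^{-1}(e^{-1}y).\tag{1}$$
Both operations are jointly continuous, since in a chart they read $(b,g)\cdot x=(b,gx)$ and $(b,g)^{-1}(b,z)=g^{-1}z$.

**Numerability.** This means that there is a locally finite partition of unity $(\varphi_a)$ on $B$ such that $E$ is trivial over each closed support $K_a=\overline{\{\varphi_a>0\}}$. Some authors require triviality only over $\{\varphi_a>0\}$. This is equivalent: replace $\varphi_a$ by $\max(0,\varphi_a-\frac12\max_c\varphi_c)$ and normalize.

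**Agreement with the definition in [1].** That paper asks only that the endpoint map $(x,x')\mapsto\big(s(x,x')(0),\,s(x,x')(1)\big)$ be homotopic, or $G$-homotopic, to the inclusion of $U$. Attaching the two tracks of the homotopy to the ends of $s(x,x')$ gives a planner in our sense, equivariant in the second case. So the definitions agree.

## 3. Proof of the Theorem

Put $P=\{(\gamma,e)\in B^I\times E:\ p(e)=\gamma(0)\}$. The following classical statement is proved from scratch in Section 4.

**Lemma** (moving frames). *There is a continuous map $L\colon P\to E^I$ such that $L(\gamma,e)$ is a lift of $\gamma$ starting at $e$, and $L(\gamma,eg)=L(\gamma,e)g$ for all $g\in G$.*

*Proof of the Theorem.* Let $\sigma\colon U\to B^I$ be a planner and let $s\colon W\to X^I$ be an equivariant planner. Given $(y,y')$ in the open set $(\rho\times\rho)^{-1}(U)$, choose $e\in E$ over $\rho y$ and put
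$$f=L\big(\sigma(\rho y,\rho y'),e\big),\qquad x=f(0)^{-1}y,\qquad x'=f(1)^{-1}y'.$$
Let $\Omega(U,W)$ be the set of those $(y,y')$ for which $(x,x')\in W$. On this set define
$$\boxed{\ \Sigma(y,y')(t)=f(t)\cdot s(x,x')(t).\ }\tag{2}$$
This is a path from $f(0)\cdot x=y$ to $f(1)\cdot x'=y'$.

Replacing $e$ by $eg$ replaces $f$ by $fg$ and $(x,x')$ by $g^{-1}(x,x')$. Since $W$ is invariant and $s$ is equivariant, (1) shows that neither $\Omega(U,W)$ nor $\Sigma$ depends on the choice of $e$.

Near any given pair we may therefore choose $e$ by a local section of $p$. Then $f$, $x$ and $x'$ depend continuously on $(y,y')$. Hence $\Omega(U,W)$ is open and $\Sigma$ is a planner on it.

Finally, suppose the domains $U_1,\dots,U_k$ cover $B\times B$ and the domains $W_1,\dots,W_\ell$ cover $X\times X$. For any $(y,y')$, the pair $(\rho y,\rho y')$ lies in some $U_i$, and the resulting $(x,x')$ lies in some $W_j$. So the $k\ell$ sets $\Omega(U_i,W_j)$ cover $Y\times Y$. ∎

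## 4. Proof of the Lemma

We carry $e$ along $\gamma$, letting the charts take turns. Extend each path $\gamma\in B^I$ by $\gamma(t)=\gamma(1)$ for $t\ge1$, and let
$$Z=\{(\gamma,t,e)\in B^I\times[0,\infty)\times E:\ p(e)=\gamma(t)\},$$
with $G$ acting on the last coordinate. Fix trivializations $p^{-1}(K_a)\cong K_a\times G$. In the $a$-th one define $\tau_a\big((b,g),b'\big)=(b',g)$ for $b,b'\in K_a$.

**One step.** Put
$$d_a=d_a(\gamma,t)=\min_{u\in I}\big(u+\varphi_a(\gamma(t+u))\big)\in[0,1].\tag{3}$$
This is continuous in $(\gamma,t)$ because $I$ is compact. It vanishes exactly when $\varphi_a(\gamma(t))=0$. For $0\le u<d_a$ we have $\varphi_a(\gamma(t+u))\ge d_a-u>0$. As $K_a$ is closed, $\gamma(t)\in K_a$ therefore implies $\gamma(t+d_a)\in K_a$. So we can define $S_a\colon Z\to Z$ by
$$S_a(\gamma,t,e)=\begin{cases}\big(\gamma,\ t+d_a,\ \tau_a(e,\gamma(t+d_a))\big)&\text{if }\gamma(t)\in K_a,\\[2pt] (\gamma,t,e)&\text{if }\varphi_a(\gamma(t))=0.\end{cases}$$
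The two cases are closed sets covering $Z$, and the formulas agree on their intersection, where $d_a=0$. Thus $S_a$ is continuous. It is equivariant, and it leaves $e$ unchanged if $\gamma$ is constant on $[t,\infty)$.

**One round.** Totally order the indices, and let $S$ be the composite of all the $S_a$ in that order. This is locally a finite composite. Indeed, no step changes $\gamma$, and the compact set $\gamma(I)$ has an open neighbourhood $N$ on which all but finitely many $\varphi_a$ vanish. Over the open set of paths lying in $N$, all but finitely many $S_a$ are therefore the identity. So $S$ is well defined, continuous and equivariant.

The map $S$ strictly increases $t$. Otherwise every step would have length zero, and every $\varphi_a$ would vanish at $\gamma(t)$.

**Repeating the round.** For $(\gamma,e)\in P$ write $S^n(\gamma,0,e)=(\gamma,t_n,e_n)$. For fixed $\gamma$ we have $t_{n+1}=h(t_n)$, where $h$ is a finite composite of the continuous maps $t\mapsto t+d_a(\gamma,t)$, and $h(t)>t$ for all $t$. Hence $t_n\to\infty$, since a finite limit would be a fixed point of $h$.

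The open sets $\{t_n>1\}$ therefore cover $P$. On the $n$-th of them, $e_m=e_n$ for all $m\ge n$. So the eventual value $T(\gamma,e)$ of the sequence $(e_n)$ is a continuous function on $P$. It is equivariant, it lies over $\gamma(1)$, and it equals $e$ when $\gamma$ is constant. Consequently
$$L(\gamma,e)(t)=T(\gamma_t,e),\qquad\text{where }\gamma_t(u)=\gamma(tu),$$
has all the required properties. ∎

This completes the proof of the Theorem.

## 5. Two variants

The same formula gives the natural strengthenings of the Theorem. I claim no novelty for their statements.

**Several prescribed points.** Fix $0=c_1<\dots<c_r=1$. The sequential invariants $\mathrm{TC}_r$ and $\mathrm{TC}_{r,G}$ count planners on $r$-tuples whose path visits the $m$-th point at time $c_m$ (see [6, §3], where the values are smaller by one). In Section 3 take
$$f=L(\sigma(\rho y_1,\dots,\rho y_r),e),\qquad x_m=f(c_m)^{-1}y_m.$$
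The path $t\mapsto f(t)\cdot s(x_1,\dots,x_r)(t)$ visits $y_m$ at time $c_m$. The rest of the proof is unchanged, and gives
$$\mathrm{TC}_r(Y)\le\mathrm{TC}_{r,G}(X)\,\mathrm{TC}_r(B).$$

**Grant's parametrized version.** The invariant $\mathrm{TC}[\rho]$ counts planners $s$ on open sets $W$ covering $Y\times_BY$ whose paths each stay in one fibre. With $f$ as in Section 3, put $F_t(z)=f(t)\cdot(f(0)^{-1}z)$ for $z$ in the fibre containing $y$. By (1), $F_t$ is independent of $e$. Choosing $e$ by a local section shows that $F_t$ and its inverse are continuous in all variables. Hence
$$t\mapsto F_t\big(s(y,F_1^{-1}y')(t)\big)$$
is a planner on the open set where $(\rho y,\rho y')\in U$ and $(y,F_1^{-1}y')\in W$. These sets cover $Y\times Y$ as before, which proves the inequality stated in [7]:
$$\mathrm{TC}(Y)\le\mathrm{TC}[\rho]\,\mathrm{TC}(B).$$
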